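\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathbb{R}}

\title{Brane singularities with several bulk scalar fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study a flat, $Z_2$-symmetric 3-brane with finite Planck mass, coupled to any number of bulk scalars with an arbitrary smooth potential. We prove that a singularity is present for all tensions outside a set of Hausdorff dimension zero, and that it lies at a finite distance under a growth condition on the derivatives of the potential. This condition cannot be dropped. We construct a potential for two canonical scalars in which every value of the tension admits a flat brane with no finite-distance singularity.
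\end{abstract}

\section{Introduction}

In the self-tuning proposal of \cite{adks,kss}, a scalar field in a five-dimensional bulk absorbs the vacuum energy of a 3-brane, which stays flat whatever its tension. The price is a naked singularity at a finite distance, whose resolution tends to restore the fine-tuning \cite{flln}. Antoniadis, Cotsakis and Klaoudatou \cite{ack} examined one massless scalar with a general brane coupling and found that a flat brane always has this singularity.

How far does their conclusion extend? For ordinary kinetic terms, the strongest result known to us is that of Cs\'aki, Erlich, Grojean and Hollowood \cite{cegh}. For one scalar with a potential, they argue that a nonsingular bulk with finite Planck mass requires isolated values of the tension, and they speculate that further fields might restore self-tuning. The known ways around the obstruction change the setting. Unorthodox three-form Lagrangians give regular solutions \cite{kkl}, but with ghosts or tachyons \cite{fkl}. Other regular solutions use a nonlinear fluid specified by an equation of state \cite{ack2}. The holographic models \cite{ckn,hknw} have infinite volume on one side of the brane and rely on induced gravity.

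Here we treat several scalars with positive kinetic energy. For a $Z_2$-symmetric flat brane with finite Planck mass we prove two complementary results:
\begin{itemize}
\item For any number of scalars, any complete field space and any smooth potential, every solution is singular unless the tension lies in a set of Hausdorff dimension zero. In general the singularity is a divergence of tidal forces at finite affine parameter. If the field space has bounded geometry and the derivatives of the potential are controlled by its size, it is a collapse singularity at a finite distance. No assumption is made on the critical points of the potential or on the asymptotic form of the solutions.
\item Two canonical scalars can remove the finite-distance singularity for \emph{every} tension. The potential is smooth and is bounded together with its first two derivatives. The property survives small changes of the brane coupling. The no-go statement of \cite{cegh} therefore does not extend to two fields.
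\end{itemize}

The tools come from dynamical systems. The first result uses the reparametrization method of Yomdin and Gromov \cite{yomdin,gromov}. Arnaud and Fejoz \cite{af} earlier played this method against a conformally expanded form, to show that invariant submanifolds of low entropy are isotropic. The second result uses the blender mechanism of Bonatti and D\'{\i}az \cite{bd}, in a strongly kicked system of the kind studied in \cite{aa}.

Section 2 sets up the equations. Sections 3 and 4 prove the two results, and Section 5 discusses their scope. The Appendix contains the reparametrization lemma.

\section{Dynamics of the multi-scalar brane configuration}

In this Section we reduce the model to a dynamical system and record its elementary properties. The scalars take values in a complete connected Riemannian manifold $(M,G)$ of dimension $n$, and the action is
\be
S=\int d^4x\,dY\sqrt{-g_5}\Big(\frac{R}{2\kappa_5^2}-\frac12G_{ij}\,\partial\phi^i\!\cdot\!\partial\phi^j-V(\phi)\Big)-\int_{Y=0} d^4x\sqrt{-g_4}\,f(\phi,T).
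\ee
The functions $V$ and $f$ are $C^\infty$. The tension parameter $T\in\R$ enters with $\partial_Tf\neq0$ everywhere, as in $f=T+f_0(\phi)$ or $f=Te^{\phi}$. The model of \cite{ack}, with positive kinetic term, has $M=\R$ and $V=0$.

We take $g_5=a^2(Y)\eta_{\mu\nu}dx^\mu dx^\nu+dY^2$ with $a(0)=1$, impose the symmetry $Y\to-Y$, and use units with $4\kappa_5^2/3=1$. In terms of $w=-4a'/a$, the field equations for $Y>0$ are
\be\label{eom}
\phi'=p,\qquad D_Yp=wp+\nabla V,\qquad w'=|p|^2,
\ee
with the constraint
\be\label{con}
w^2=|p|^2-2V .
\ee
Norms, gradients and the covariant derivative $D$ refer to $G$. With $\phi_*=\phi(0)$, the junction conditions read
\be\label{jun}
w(0)=\tfrac12f(\phi_*,T),\qquad p(0)=\tfrac12\nabla f(\phi_*,T).
\ee
A \emph{solution} means a maximal solution of (\ref{eom})--(\ref{jun}), defined on $[0,Y_s)$. Its Planck mass is finite if $\int_0^{Y_s}a^2dY<\infty$. We call it \emph{regular} if $Y_s=\infty$ and its Planck mass is finite.

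The vector $k=a^{-2}\partial_0+a^{-1}\partial_Y$ is tangent to null geodesics leaving the brane, with affine parameter $\int a\,dY$. We shall use the curvature quantities
\be\label{curv}
R_{ABCD}R^{ABCD}=16\frac{a''^2}{a^2}+24\frac{a'^4}{a^4}\ge\frac{3w^4}{32},\qquad R_{AB}k^Ak^B=\frac{3|p|^2}{4a^2}.
\ee

Since $w$ is nondecreasing, there are two simple alternatives.

(i) If $Y_s<\infty$, then $w\to+\infty$ and the curvature diverges. Indeed, if $w$ were bounded, then $\int|p|^2dY$ would be finite and the path $\phi$ would have finite length. It would stay in a compact set, $p$ would be bounded by (\ref{con}), and the solution would extend.

(ii) If $Y_s=\infty$, the solution is regular exactly when $w>0$ somewhere. In that case $a$ decays at least exponentially, while otherwise $a\ge1$.

We consider only flat branes, because curving the brane is not a cure even in the massless model. There, for either sign of the curvature, $a''\le0$ and $\phi'=c/a^4$ (see \cite{kss2} for the curved solutions). A positive tension gives $a'(0)<0$, so $a$ vanishes at a finite distance, where $\phi'$ diverges if $c\ne0$. The avoidance found in \cite{ack} concerns the branch on which $a$ grows linearly, and this has infinite Planck mass.

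Finally we describe how the tension propagates into the bulk. Off the constraint surface, we extend (\ref{eom}) by replacing its last equation with
\be\label{ext}
w'=\tfrac12(|p|^2+w^2)+V .
\ee
Let $\theta=dw-\langle p,d\phi\rangle$. For any family of solutions of the extended system, labelled by $s$,
\begin{align}
\theta(\partial_s)'&=\langle p,D_sp\rangle+w\,\partial_sw+\langle\nabla V,\partial_s\phi\rangle-\langle wp+\nabla V,\partial_s\phi\rangle-\langle p,D_sp\rangle\nonumber\\
&=w\,\theta(\partial_s).\label{theta}
\end{align}
On the data (\ref{jun}), $\theta=\frac12\partial_Tf\,dT$. Thus any change of tension is amplified by $a^{-4}$.

Where $w>0$ we use the variable $N$, with $dN=w\,dY$ and a dot for $d/dN$, and we put
\[
q=p/w,\qquad u=\ln w,\qquad v=-2e^{-2u}V .
\]
The constraint becomes $v=1-|q|^2$. Solutions obey
\be\label{flow}
\dot\phi=q,\qquad D_Nq=vq+e^{-2u}\nabla V,\qquad \dot u=\tfrac12(1+|q|^2-v),
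\ee
and $\dot u=|q|^2$ along them. We regard (\ref{flow}) as defining a local flow $\Phi_N$ on the whole of $TM\times\R$. Let $\vartheta=\theta/w=du-\langle q,d\phi\rangle$. Since $-\frac12\partial_sv=e^{-2u}\langle\nabla V,\partial_s\phi\rangle+v\,\partial_su$, the computation in (\ref{theta}) now gives
\be\label{vartheta}
\Phi_N^*\vartheta=\exp\Big(\int_0^Nv\,dN\Big)\,\vartheta .
\ee

\section{Flat brane: Singularity for almost every tension}

In this Section we show that singularities can be avoided only on a very thin set of tensions. Recall that $M$ has \emph{bounded geometry} if its injectivity radius is positive and its curvature tensor has bounded covariant derivatives of every order. Flat space, compact manifolds and homogeneous spaces qualify. Our growth condition is that there are constants $C_k$ with
\be\label{H}
|\nabla^kV|\le C_k(1+|V|),\qquad k=1,2,\dots
\ee
It holds for every $V$ if $M$ is compact. On $\R^n$ it holds for periodic potentials, for polynomials with definite leading part, and for finite sums of exponentials with coefficients of one sign.

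\begin{theorem}\label{t1}
For any $M,V,f$ as in Section 2 there is a set $E\subset\R$ of Hausdorff dimension zero such that, for $T\notin E$, every solution with finite Planck mass has the following properties.

{\rm(a)} The null geodesics tangent to $k$ have finite affine length, and $R_{AB}k^Ak^B$ is unbounded along them.

{\rm(b)} If $M$ has bounded geometry and {\rm(\ref{H})} holds, then $Y_s<\infty$. Moreover $a\to0$ and $R_{ABCD}R^{ABCD}\to\infty$ as $Y\to Y_s$.
\end{theorem}

We prove (b) first, so we assume its hypotheses. The idea is that the data of regular solutions can be covered by $e^{o(N)}$ smooth pieces that remain small up to time $N$. By (\ref{vartheta}), $T$ is constant on each piece up to an exponentially small error. Below, $A$ denotes constants independent of $N$.

\paragraph{Initial data.}
For rational $Y_0\ge0$, evolve the data (\ref{jun}) up to $Y_0$ with the extended system (\ref{ext}). Call the resulting point $\Psi(\phi_*,T)=(\phi,q,u)$. The map $\Psi$ is smooth on the open subset of $M\times\R$ where this evolution exists and $w(Y_0)>0$. By (\ref{theta}),
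\be\label{rho}
\Psi^*\vartheta=\varrho\,dT,\qquad\varrho\neq0 .
\ee
By (ii), every regular solution is captured by some $Y_0$.

Cover the domains of these maps by countably many relatively compact coordinate cubes. Take them so small that the $\phi$-component of $\Psi$ varies on each by less than half the injectivity radius. Hausdorff dimension is stable under countable unions, so we may treat one cube. We identify it with $I^m$, where $I=(0,1)$ and $m=n+1$. On it $|\varrho|$ is bounded below, and we start $N$ from zero at $Y_0$.

\paragraph{Uniform bounds.}
On orbits from $\Psi(I^m)$ that satisfy the constraint, $u$ is nondecreasing, so $u\ge u_0$ for a fixed $u_0$. Also $e^{-2u}|V|=\frac12|1-|q|^2|$. Hence (\ref{H}) gives
\[
\frac12\frac{d|q|^2}{dN}\le|q|^2(1-|q|^2)+C_1|q|\Big(e^{-2u_0}+\tfrac12\big|1-|q|^2\big|\Big),
\]
which is negative for large $|q|$. These orbits therefore stay in a set
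\[
K=\{\,|q|\le Q,\ u\ge u_0,\ v=1-|q|^2\,\}.
\]

Give $TM\times\R$ the product of the Sasaki metric and $du^2$, with distance $d$. By (\ref{H}), $1+|V|$ changes by at most a factor $e^{C_1}$ over unit distance. So each $e^{-2u}\nabla^kV$, $k\ge0$, is bounded on a neighbourhood $U$ of $K$ of fixed width.

Around each point of $K$ we use the chart built from normal coordinates on $M$, translated so that the point is the origin. By bounded geometry, the metric, its inverse and the transition maps have uniformly bounded derivatives of every order in normal coordinates \cite{eichhorn}. The same then holds on $U$ for the vector field (\ref{flow}), for $v$ and for $\vartheta$. In particular there is a constant $\Lambda$ with $\|D\Phi_N\|\le e^{\Lambda N}$ along orbit segments in $U$.

Fix $\eta>0$. We shall choose in turn an integer $r$, a step $L\ge1$, a radius $\epsilon$ and a number $\delta\in(0,1/4]$. For an integer $J$ and $N=JL$, let $X_J$ be the set of $s\in I^m$ whose orbit satisfies the constraint, exists up to time $N$, and has
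\be\label{XJ}
u(N)-u(0)=\int_0^N|q|^2dN\le\delta N .
\ee

\paragraph{Tensions near one orbit.}
Fix $s_0\in X_J$. Let $\xi_j$ be the chart centred at $\Phi_{jL}\Psi(s_0)$, magnified by $1/\epsilon$. Where defined, put
\[
h_j=\xi_j\circ\Phi_{jL}\circ\Psi,\qquad F_j=\xi_{j+1}\circ\Phi_L\circ\xi_j^{-1},
\]
and let $Z(s_0)=\{s:|h_j(s)|\le1\text{ for }0\le j\le J\}$.

Magnification multiplies the $k$th derivative of $F_j$ by $\epsilon^{k-1}$. So, given $r$ and $L$, a sufficiently small $\epsilon$ ensures two things on the ball of radius 2, uniformly in $s_0$, $j$ and $J$:
\begin{itemize}
\item $\|D^kF_j\|\le A_0e^{\Lambda L}$ for $1\le k\le r$, with $A_0$ independent of $r$ and $L$;
\item orbits starting in this ball stay in $U$ for a time $L$, during which $v$ differs by at most $1/4$ from its value on the reference orbit.
\end{itemize}

Apply Lemma \ref{yg} of the Appendix to $h_0$, which is defined on all of $I^m$. It covers $\{|h_0|\le1\}$ by the images of at most $A$ maps $\psi:I^m\to I^m$ with $|h_0\circ\psi|<2$ and $\|D^k(h_0\circ\psi)\|\le1$ for $1\le k\le r$.

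Suppose that $\psi$ has these two properties for $h_j$. By the chain rule, the $r$th derivative of $h_{j+1}\circ\psi=F_j\circ h_j\circ\psi$ is bounded by $e^{\Lambda L}$ times a constant depending on $r$. Applying the lemma to this map replaces $\psi$ by at most $c_re^{\Lambda Lm/r}$ maps $\psi\circ\psi'$ that have the two properties for $h_{j+1}$. They cover the part of the image of $\psi$ where $|h_{j+1}|\le1$. The constant $c_r$ does not depend on $L$ or $\epsilon$.

Now choose $r$ with $\Lambda m/r\le\eta/2$, then $L$ with $c_r\le e^{\eta L/2}$, and then $\epsilon$ as above. By induction, $Z(s_0)$ is covered by the images of at most $Ae^{\eta N}$ maps $\psi$ with
\[
|h_j\circ\psi|<2\quad(0\le j\le J),\qquad\|D(h_J\circ\psi)\|\le1 .
\]
The reference orbit has $\int_0^Nv\,dN\ge3N/4$ by (\ref{XJ}). Hence every orbit starting from the image of such a $\psi$ has $\int_0^Nv\,dN\ge N/2$. The form $(\Phi_N\circ\Psi\circ\psi)^*\vartheta$ is bounded by $A$, so (\ref{vartheta}) and (\ref{rho}) give $|d(T\circ\psi)|\le Ae^{-N/2}$. We obtain
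\be\label{local}
T(Z(s_0))\text{ is covered by }Ae^{\eta N}\text{ intervals of length }Ae^{-N/2}.
\ee

\paragraph{Counting the orbits.}
We claim that, for small $\delta$, the set $X_J$ is covered by $Ae^{\eta N}$ sets $Z(s_0)$.

For $s\in X_J$, write $z_j=\Phi_{jL}\Psi(s)$, and let $e_j\le Q^2L$ be the integral of $|q|^2$ over the $j$th step. The function $|q|$ is Lipschitz in $N$, with a uniform constant $A\ge Q$. If it reaches the value $b$ during the step, it is at least $b/2$ on a subinterval of length $b/(2A)$. Therefore $|q|\le(8Ae_j)^{1/3}$ throughout the step.

Joining $z_{j-1}$ to $z_j$ through the zero section of $TM$ gives
\[
d(z_{j-1},z_j)\le(2+L)(8Ae_j)^{1/3}+e_j\le A_Le_j^{1/3}.
\]
H\"older's inequality and (\ref{XJ}) then yield
\be\label{length}
\sum_{j=1}^Jd(z_{j-1},z_j)\le A_L(\delta L)^{1/3}J .
\ee

Choose $\epsilon'$ so small that the $4\epsilon'$-ball about any point of $K$ lies in the unit ball of the magnified chart. Fix a maximal $\epsilon'$-separated subset of $K$, whose points we call labels. Give $z_0$ a label within $\epsilon'$ of it. Keep the current label as long as it is within $2\epsilon'$ of $z_j$; otherwise change to a label within $\epsilon'$ of $z_j$.

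Each change uses up a length $\epsilon'$ in (\ref{length}). So there are at most $\gamma J$ changes, where $\gamma=A_L(\delta L)^{1/3}/\epsilon'$. A new label lies within a bounded distance of the old one. By bounded geometry it has at most $B$ possible values, with $B$ independent of $\delta$ and $J$. The first label has finitely many possible values. For any $0<\varsigma<1$, the number of label sequences is thus at most
\[
A\sum_{i\le\gamma J}\binom JiB^i\le A\,\varsigma^{-\gamma J}(1+\varsigma B)^J .
\]
Choose $\varsigma$ with $1+\varsigma B\le e^{\eta/2}$, and then $\delta$ with $\varsigma^{-\gamma}\le e^{\eta/2}$. The bound becomes $Ae^{\eta J}\le Ae^{\eta N}$. Two orbits with the same labels are within $4\epsilon'$ of each other at all times $jL$, and the claim follows.

\paragraph{The exceptional set.}
A regular solution exists for all $N\geq 0$ and has $\int_0^\infty e^{-u}dN=\int_{Y_0}^\infty dY=\infty$. Since $u$ is nondecreasing, this integral would converge if (\ref{XJ}) failed for all large $J$. So the data of a regular solution lie in $X_J$ for infinitely many $J$.

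By the claim and (\ref{local}), $T(X_J)$ is covered by $Ae^{2\eta JL}$ intervals of length $Ae^{-JL/2}$. For $\alpha>4\eta$,
\[
\sum_{J\ge J_0}e^{2\eta JL}e^{-\alpha JL/2}\longrightarrow0\qquad\text{as }J_0\to\infty .
\]
The tensions of regular solutions therefore have zero $\alpha$-dimensional Hausdorff measure. As $\eta$ is arbitrary, they form a set $E$ of dimension zero.

For $T\notin E$, a solution with finite Planck mass has $Y_s<\infty$, and its curvature diverges by (i). Finally, $u\to\infty$ while $\dot u\le Q^2$. This forces $N\to\infty$, that is, $a\to0$. Part (b) is proved.

\paragraph{Arbitrary potentials.}
We now drop the hypotheses of (b). Let $M_0\subset M$ be compact. Doubling a smooth compact domain around $M_0$ gives a closed manifold. A partition of unity extends $G,V,f$ to it from a neighbourhood of $M_0$, preserving the sign of $\partial_Tf$. A closed manifold satisfies the hypotheses of (b). Hence the tensions of regular solutions confined to $M_0$ have dimension zero. Let $E$ be the union of these sets over a compact exhaustion of $M$.

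Take $T\notin E$ and a solution with finite Planck mass. If $Y_s<\infty$, then $a$ is bounded and $|p|^2=w'$ is unbounded, so (a) follows from (\ref{curv}). If $Y_s=\infty$, then $\int a\,dY<\infty$ by (ii). A bound on $R_{AB}k^Ak^B$ would give $|p|\le Aa$, so $\phi$ would have finite length and stay in a compact set. This contradicts $T\notin E$, and Theorem \ref{t1} is proved.

The set $E$ cannot in general be taken discrete, or even countable. Let $M=\R$, $V=-1/2$ and $f=T+f_0$, where $f_0'\ge0$ vanishes exactly on a Cantor set. Each critical point $\phi_*$ of $f_0$ gives a solution with an anti-de Sitter bulk, at the tension $T=2-f_0(\phi_*)$. These tensions are all distinct.

\section{Flat brane: No finite-distance singularity with two scalars}

In this Section we show that Theorem \ref{t1}(b) fails, for all tensions at once, if (\ref{H}) is required only for $k\le2$. We take $M=\R^2$ with the Euclidean metric and coordinates $(\phi,\chi)$.

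\begin{theorem}\label{t2}
There are a smooth potential $V(\phi,\chi)$, bounded together with its first and second derivatives, and constants $\nu_0,\epsilon_1>0$ with the following property. Let $0<|\mu|<\epsilon_1$, and let $h$ be smooth with $\|h\|_{C^2(\R^2)}<\epsilon_1$. Then the coupling
\be\label{coupling}
f=T+2\nu_0\phi+\mu\chi+h(\phi,\chi)
\ee
admits a regular solution for every $T\in\R$. In this solution $f>0$ on the brane, the sectional curvatures are bounded, and they tend to those of $AdS_5$ as $Y\to\infty$.
\end{theorem}

The field $\phi$ will act as a clock. At each tick $\chi$ passes through one of two wells, which push $w$ in opposite directions. Between ticks, a mismatch in $w$ grows by a factor close to $3/2$. Since $3/2<2$, two choices suffice to keep a whole interval of mismatches under control.

\paragraph{The potential.}
Put $\omega=\ln(3/2)$ and
\[
W=\omega-\frac1\phi,\qquad\nu=\frac{dW}{d\phi}=\frac1{\phi^2},\qquad t=\frac{\phi^3}3 .
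\]
Let $V_0(\phi)$ be smooth, constant for $\phi\le0$, and equal to $\frac12(\nu^2-W^2)$ for $\phi\ge1$. This is the usual superpotential form \cite{dfgk}. Let $g$ be smooth, of period 4, with
\be\label{g}
g(x)=50(x-\sigma)^2+60\sigma\qquad\text{for }|x-\sigma|\le\tfrac1{10},\quad\sigma=\pm1 .
\ee
Fix a smooth $\beta_1\ge0$ with compact support in $(0,1)$ and unit integral, and put $\beta(t)=\tau^{-1}\beta_1(t/\tau)$. With a small $\tau\in(0,1)$ and a large integer $j_0$, both to be chosen, we define
\be\label{V}
V=V_0+V_1,\qquad V_1=\sum_{j\ge j_0}j^{-2}\,\beta(t-j)\,g(j\chi).
\ee
The terms of the sum have disjoint supports, and $V$ has period 4 in $\chi$. On the $j$th term, a $\phi$-derivative costs a factor $O(j^{2/3})$ and a $\chi$-derivative costs $O(j)$. Thus $V$ and its first two derivatives are bounded, whereas $\partial_\chi^3V$ is not.

\paragraph{The return map.}
Write $w=W+z$. Where $\phi\ge1$ and $\phi'>0$, the constraint (\ref{con}) reads
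\[
\phi'=\nu\mathcal R,\qquad \mathcal R=\sqrt{1+\Delta/\nu^2},\qquad\Delta=2Wz+z^2+2V_1-\chi'^2 .
\]
Then $dt/dY=\mathcal R$ and $dW/dt=\nu^2$, so (\ref{eom}) gives
\be\label{red}
\frac{d\chi}{dt}=\frac{\chi'}{\mathcal R},\qquad
\frac{d\chi'}{dt}=\frac{(W+z)\chi'+\partial_\chi V_1}{\mathcal R},\qquad
\frac{dz}{dt}=\frac{\Delta}{1+\mathcal R}+\frac{\chi'^2}{\mathcal R}.
\ee
Conversely, every solution of (\ref{red}) with $\mathcal R>0$ solves the field equations. The equation for $\phi$ follows by differentiating the constraint, because $\phi'\ne0$.

For $j\le t\le j+1$ we use the variables
\[
x=j\chi,\qquad y=j\chi',\qquad\zeta=j^2z .
\]
Let $P_j$ send their values at $t=j$ to the values of the next set of variables at $t=j+1$. On this interval
\[
j^2\Delta=2W\zeta+j^{-2}\zeta^2+2\beta(t-j)g(x)-y^2 ,
\]
while $j^2\nu^2$ grows like $j^{2/3}$. As $j\to\infty$, therefore, $\mathcal R\to1$ and $W\to\omega$. After shifting $t$ by $j$, the system (\ref{red}) converges on compact sets, together with its first derivatives in $(x,y,\zeta)$, to
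\be\label{lim}
\frac{dx}{dt}=y,\qquad\frac{dy}{dt}=\omega y+\beta g'(x),\qquad\frac{d\zeta}{dt}=\omega\zeta+\beta g(x)+\frac{y^2}2 .
\ee
Solutions of (\ref{lim}) exist for all $t$, and the change of scale from $j$ to $j+1$ tends to the identity. So $P_j$ converges to the time-one map of (\ref{lim}), in $C^1$ on compact sets.

Next let $\tau\to0$. In the variable $t/\tau$, the evolution on $[0,\tau]$ is a regular perturbation of the kick $(x,y,\zeta)\mapsto(x,y+g'(x),\zeta+g(x))$. The remaining evolution is explicit. The time-one map thus converges, again in $C^1$ on compact sets, to the map $P:(x,y,\zeta)\mapsto(\bar x,\bar y,\bar\zeta)$ given by
\be\label{P}
\bar x=x+b\tilde y,\qquad\bar y=\tfrac32\tilde y,\qquad\bar\zeta=\tfrac32\big(\zeta+g(x)+\tfrac12b\tilde y^2\big).
\ee
Here $\tilde y=y+g'(x)$ and $b=\int_0^1e^{\omega t}dt>1$.

\paragraph{An invariant family of curves.}
Call a $C^1$ graph $(x,y(x),\zeta(x))$ over $|x|\le2$ \emph{admissible} if
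\be\label{adm}
|y|\le6,\qquad|dy/dx|\le2,\qquad|\zeta|\le120,\qquad|d\zeta/dx|\le6 .
\ee
Admissible curves lie in the box $\mathcal B=[-2,2]\times[-6,6]\times[-120,120]$.

\begin{lemma}\label{bl}
If $\tilde P$ is sufficiently $C^1$-close to $P$ on $\mathcal B$, then every admissible curve has a compact subarc that $\tilde P$ maps onto an admissible curve.
\end{lemma}

To prove this, consider first $P$ itself. Take $\sigma=-1$ if $\zeta(0)\ge0$, and $\sigma=1$ otherwise. Since $|\zeta-\zeta(0)|\le12$, we have $|\zeta+60\sigma|\le72$ along the curve.

Restrict to $|x-\sigma|\le1/10$, where $\tilde y=y+100(x-\sigma)$. There $d\bar x/dx\ge99$. At the right endpoint $\tilde y\ge4$, and at the left one $\tilde y\le-4$. Hence $\bar x$ sweeps monotonically across $[-3,3]$.

On the part where $|\bar x|\le2.1$ we have $|\bar x-x|\le3.2$ and $0<dx/d\bar x\le1/99$. From (\ref{g}) and (\ref{P}),
\[
\bar y=\frac{3(\bar x-x)}{2b},\qquad\bar\zeta=\frac32\Big(\zeta+60\sigma+50(x-\sigma)^2+\frac{(\bar x-x)^2}{2b}\Big).
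\]
It follows that
\begin{align*}
|\bar y|&\le4.8, & |\bar\zeta|&\le\tfrac32(72+0.5+5.12)<117,\\
|d\bar y/d\bar x|&\le1.5, & |d\bar\zeta/d\bar x|&\le\tfrac32\big(\tfrac{6+10}{99}+3.2\big)<5.1 .
\end{align*}
All four bounds in (\ref{adm}) hold with a margin independent of the curve. Admissible curves have uniformly bounded tangent vectors, so their images under $\tilde P$ and $P$ are uniformly $C^1$-close. The sweep across $[-2,2]$ and the four bounds therefore persist, which proves the lemma.

We now fix $\tau$ small and then $j_0$ large, so that the following hold:
\begin{itemize}
\item Lemma \ref{bl} applies to every $P_j$ with $j\ge j_0$;
\item orbits starting in $\mathcal B$ at $t=j\geq j_0$ have $(x,y,\zeta)$ uniformly bounded and $\frac12\le\mathcal R\le2$ until $t=j+1$;
\item $W(\phi_0)>0$, where $\phi_0=(3j_0)^{1/3}$.
\end{itemize}

Start with any admissible curve at $t=j_0$. Iterating the lemma gives nested nonempty compact subsets of it. A point in their intersection has an orbit that lies in $\mathcal B$ at every integer time. Since $dY=dt/\mathcal R$, this solution extends to $Y=\infty$. Along it $w\to\omega$ and $\phi',\chi'\to0$. Its Planck mass is finite by (ii). Both $a'^2/a^2$ and $a''/a=w^2/16-w'/4$ are bounded and tend to $\omega^2/16$, their value in anti-de Sitter space of radius $4/\omega$.

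\paragraph{The junction conditions.}
It remains to show that the brane supplies an admissible curve. Put $\nu_0=\nu(\phi_0)$, $T_0=2W(\phi_0)-2\nu_0\phi_0$ and $f_1=T_0+2\nu_0\phi$. The data (\ref{jun}) satisfy the constraint precisely at the zeros of
\[
\mathcal G_f=f^2-|\nabla f|^2+8V .
\]
Near the segment $\Sigma=\{\phi=\phi_0,\ |\chi|\le3/j_0\}$ we have $V_1=0$. On $\Sigma$,
\[
\mathcal G_{f_1}=0,\qquad\partial_\phi\mathcal G_{f_1}=8W\nu+8\Big(\nu\frac{d\nu}{d\phi}-W\nu\Big)=8\nu\frac{d\nu}{d\phi}\neq0 .
\]
The data of $f_1$ on $\Sigma$ form the curve $y=\zeta=0$, $|x|\le3$, at $t=j_0$.

Let $\Omega$ be a compact neighbourhood of $\Sigma$, and let $f$ be close to $f_1$ in $C^2(\Omega)$. By the implicit function theorem, $\mathcal G_f$ vanishes on a curve $C^1$-close to $\Sigma$. The data (\ref{jun}) along it are $C^1$-close to those of $f_1$. Evolve them for a short distance, forwards or backwards, until $\phi=\phi_0$. The result is $C^1$-close to the curve $y=\zeta=0$, $|x|\le3$, so it contains an admissible curve. Hence there is $\epsilon_0>0$ such that
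\be\label{open}
\|f-f_1\|_{C^2(\Omega)}<\epsilon_0
\ee
guarantees a regular solution with $f>0$ on the brane. This already gives self-tuning over an open interval of tensions.

To reach all tensions we use the small tilt $\mu\chi$ together with the periodicity of $V$, a device familiar from \cite{abbott}. Given $T$, choose an integer $l$ with $|T+4\mu l-T_0|\le2|\mu|$. For the coupling (\ref{coupling}),
\[
f(\phi,\chi+4l)-f_1=(T+4\mu l-T_0)+\mu\chi+h(\phi,\chi+4l).
\]
If $\epsilon_1$ is small enough, this satisfies (\ref{open}) whatever the value of $T$. The shift $\chi\to\chi+4l$ leaves the bulk equations unchanged, and Theorem \ref{t2} follows.

\section{Conclusions}

The singularity found in \cite{ack} for one massless scalar is a general feature of flat branes with finite Planck mass. For any number of scalars on a field space of bounded geometry, with a potential obeying (\ref{H}), it lies at a finite distance for all tensions outside a set of dimension zero. The growth condition is essential. With two canonical scalars and a potential whose third derivative is unbounded, the finite-distance singularity can be removed for every tension. The null energy condition then holds in the bulk and on the brane.

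The second result does not solve the cosmological constant problem. As Theorem \ref{t1}(a) leads one to expect, tidal forces still diverge at the horizon $Y=\infty$, because $\phi'$ decays as a power while $a$ decays exponentially. The potential (\ref{V}) is constructed for the purpose. We have not shown that the solutions are stable, that they depend continuously on $T$, or that they are preferred to curved ones. These questions remain open, as does the extension of Theorem \ref{t1} to branes without $Z_2$ symmetry.

\appendix
\section{Appendix: The method of smooth reparametrizations}

We recall the Yomdin--Gromov algebraic lemma \cite{yomdin,gromov}, in the form of \cite[Theorem 1]{bn}. Let $X\subset[0,1]^\ell$ be a semialgebraic set of dimension $m$, defined by polynomial equations and inequalities whose degrees sum to $e$. For each $r$, the set $X$ is the union of the images of at most $C(\ell,m,r,e)$ maps $I^m\to X$ of $C^r$ norm at most one.

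Section 3 uses the following standard consequence, due to the same authors.

\begin{lemma}\label{yg}
Given $m,\ell,r$, there is a constant $c$ with the following property. Let $h:I^m\to\R^\ell$ be $C^r$ with $\|D^rh\|\le\Gamma$, where $\Gamma\ge1$. Then $\{|h|\le1\}$ is covered by the images of at most $c\,\Gamma^{m/r}$ maps $\psi:I^m\to I^m$ of class $C^r$ such that $|h\circ\psi|<2$ and $\|D^k(h\circ\psi)\|\le1$ for $1\le k\le r$.
\end{lemma}

The proof has three steps. All constants depend only on $m,\ell,r$.

$\bullet$ Cover $I^m$ by $O(\Gamma^{m/r})$ open subcubes of side $(c_1\Gamma)^{-1/r}$, and rescale each to $I^m$. If $c_1$ is large, $h$ differs on each of them by less than $1/2$ in $C^r$ norm from its Taylor polynomial $\Pi$ of degree $r-1$ at the centre.

$\bullet$ The set $\{|\Pi|<3/2\}$ contains $\{|h|\le1\}$. If it is nonempty, the graph of $\Pi$ over it is an $m$-dimensional semialgebraic subset of $I^m\times[-2,2]^\ell$, of bounded degree. The algebraic lemma covers this graph by a bounded number of maps $(\psi,\Pi\circ\psi)$ of bounded $C^r$ norm.

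$\bullet$ The map $h\circ\psi=\Pi\circ\psi+(h-\Pi)\circ\psi$ then has bounded $C^r$ norm, and $|h\circ\psi|<2$. Covering $I^m$ by a further bounded number of small cubes, and rescaling, makes its derivatives at most one.

\end{document}
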